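\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the density of probability measures with the
  martingale representation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $\psi$ be an integrable random vector. Kramkov and Pulido proved
  that if $\EE^{\QQ}[\psi|\FF_t]$ has the Martingale Representation
  Property (MRP) for one equivalent measure $\QQ$, then it has the MRP
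  for measures with densities arbitrarily close to $1$ in
  $\LL_\infty$. They derived this from a theorem on the generic
  validity of the MRP along analytic fields. We give a short proof of
  both results in full generality. It rests on a weak-type inequality
  for integrands and on a single determinant whose nonvanishing
  implies the MRP.
\end{abstract}

\begin{description}
\item[Keywords:] martingale representation property, weak-type
  inequality, analytic fields, change of num\'eraire, endogenous
  completeness.
\item[AMS Subject Classification (2020):] 60G44, 60H05, 91G15.
\end{description}

\section{Introduction}

Let $\zeta>0$ be a random variable and $\psi$ be a random vector on a
filtered probability space $(\Omega,\FF,(\FF_t),\PP)$. If $\zeta$ and
$\xi:=\zeta\psi$ are integrable, then the formulas
\[
  \frac{d\QQ}{d\PP}=\frac{\zeta}{\EE[\zeta]},\qquad
  S_t=\EE^{\QQ}[\psi|\FF_t],\quad t\ge0,
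\]
define a pricing measure $\QQ$ and the prices $S$ of securities that
pay $\psi$. The resulting market is complete when $S$ has the
Martingale Representation Property (MRP). To decide this from the
terminal data alone is the problem of \emph{endogenous completeness}.

For data generated by a diffusion, sufficient conditions have been
found in the study of equilibria~\cite{AR,HMT,RH,KPr} and of market
completion by options~\cite{DO,Sch}. A recurring idea in these works
is to use analyticity to keep a volatility matrix nondegenerate.
Kramkov and Pulido~\cite{KP} treated arbitrary data and filtrations,
and showed that the MRP is generic as soon as it holds once. Their two
main results are Theorems~\ref{th:density} and~\ref{th:field} below.

The proof in~\cite{KP} is the only earlier one that we know. It begins
with a result of Kramkov and S\^irbu that supplies a bounded
martingale with the MRP. Integrands with respect to this martingale
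are controlled through localization in $\mathcal{H}_1$, Davis'
inequality, and the closedness of the space of stochastic integrals,
with separate arguments for their continuity and for their analyticity
in the parameter. The MRP is then converted into a rank condition by a
Girsanov transformation.

We work directly with the martingale that is assumed to have the MRP.
The main point, Lemma~\ref{lem:weak}, is that the linear map from a
terminal value to its integrand is of weak type $(1,1)$ for a suitable
measure. Continuity is then immediate, analyticity follows from the
Borel--Cantelli lemma, and neither a bounded martingale nor the space
$\mathcal{H}_1$ is needed. In place of the rank condition we use a
square matrix that is affine in $(\zeta,\xi)$ and has determinant $1$
at the reference point. Its inverse gives the required integrands
explicitly (Lemma~\ref{lem:det}).

We keep the outer plan of~\cite{KP}: the derivation of
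Theorem~\ref{th:density} from Theorem~\ref{th:field} along a path of
densities (ours is a different one), the use of minimal integrands and
of their pointwise analytic versions, and the concluding arguments on
zero sets. Three classical ideas also enter. They are Burkholder's
inequality for the square function~\cite{B66,B73}, whose proof is
included in the appendix; the reweighting of $\PP$ that makes a
quadratic variation integrable, as in~\cite{Mem}; and the invariance
of self-financing strategies under a change of
num\'eraire~\cite{GER,Jam}.

\section{Density of the measures with the MRP}

The filtration $(\FF_t)_{t\ge0}$ is complete and right-continuous,
$\FF_0$ is trivial, and $\FF=\FF_\infty$. The norms of the spaces
$\LL_1$ and $\LL_\infty$ of random variables are written as
$\norm{\cdot}_1$ and $\norm{\cdot}_\infty$. A star denotes
transposition. For a semimartingale $V$ we put $V_{0-}=V_0$; integrals
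and brackets start at $0$.

We write $\gamma\cdot V=\int\gamma^*dV$ for the vector stochastic
integral and use its standard rules; see~\cite{SC}
or~\cite[Section~III.6]{JS}. It is linear in $\gamma$ and in $V$, and
is the same under equivalent measures. It is associative: if $\gamma$
is a matrix-valued integrand for $V$, then $\theta$ is
$(\gamma\cdot V)$-integrable exactly when $\gamma\theta$ is
$V$-integrable, and the two integrals agree. Finally, if $\theta$ is
$V$-integrable and $Z$ is a real semimartingale, then $\theta$ is
$[V,Z]$-integrable and $\theta\cdot[V,Z]=[\theta\cdot V,Z]$.

\begin{Definition}
  A $d$-dimensional local martingale $S$ under $\QQ\sim\PP$ has the
  \emph{MRP} if each $\QQ$-local martingale $N$ can be written as
  $N=N_0+\gamma\cdot S$ with a predictable $S$-integrable $\gamma$.
\end{Definition}

For a random vector $\psi$, let $\mathcal{Q}(\psi)$ consist of those
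probability measures $\QQ\sim\PP$ under which $\psi$ is integrable and
$(\EE^{\QQ}[\psi|\FF_t])_{t\ge0}$ has the MRP.

\begin{Theorem}[Kramkov and Pulido]
  \label{th:density}
  If $\psi\in\LL_1(\RR^d)$ and $\mathcal{Q}(\psi)$ is not empty, then
  \[
    \inf_{\QQ\in\mathcal{Q}(\psi)}
    \Bigl\lVert\frac{d\QQ}{d\PP}-1\Bigr\rVert_\infty=0.
  \]
\end{Theorem}

We obtain this by applying Theorem~\ref{th:field} of the next section
to a linear-fractional path of densities.

\begin{proof}
  Let $\zeta$ be the density of some element of $\mathcal{Q}(\psi)$
  and put
  \[
    \zeta(x):=\frac{\zeta+x}{1+x\zeta},\qquad
    \xi(x):=\zeta(x)\psi,\qquad 0\le x<1.
  \]
  Then $\zeta(0)=\zeta$ and $0<\zeta(x)\le\zeta+1$, so both maps are
  continuous in $\LL_1$ by dominated convergence. They are analytic on
  $(0,1)$: for $y\in(0,1)$ we have $\zeta/(1+y\zeta)\le1/y$, and hence
  the expansion
  \[
    \zeta(x)=\frac{\zeta+x}{1+y\zeta}\sum_{n\ge0}
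    \Bigl(\frac{-\zeta}{1+y\zeta}\Bigr)^n(x-y)^n
  \]
  converges in $\LL_\infty$ for $\abs{x-y}<y$. Let $\QQ(x)$ have
  density $\zeta(x)/\EE[\zeta(x)]$. By Theorem~\ref{th:field} with
  $U=(0,1)$ and $x_0=0$, we have $\QQ(x)\in\mathcal{Q}(\psi)$ for all
  but countably many $x\in(0,1)$. As $x\le\zeta(x)\le1/x$, the density
  of $\QQ(x)$ lies between $x^2$ and $x^{-2}$. Now let $x\uparrow1$
  outside the countable set.
\end{proof}

\section{The MRP along analytic fields}

A map $\eta$ from an open set $U\subset\RR^l$ to a Banach space is
\emph{analytic} if near each $y\in U$ it is the sum of a
norm-convergent power series. The terms of such a series are bounded,
so for small $r>0$ we have
\begin{equation}
  \label{eq:series}
  \eta(x)=\sum_{\alpha}\eta_\alpha(x-y)^\alpha,\quad x\in C,
  \qquad\text{and}\qquad
  \sum_\alpha r^{\abs\alpha}\norm{\eta_\alpha}<\infty,
\end{equation}
where $C:=\{x:\max_i\abs{x_i-y_i}<r\}\subset U$, the multi-index
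$\alpha$ runs over $\mathbf{Z}_+^l$, and
$\abs\alpha:=\alpha_1+\dots+\alpha_l$.

\begin{Theorem}[Kramkov and Pulido]
  \label{th:field}
  Let $U\subset\RR^l$ be open and connected and let
  $x_0\in\overline U$. Consider maps $x\mapsto\zeta(x)\in\LL_1(\RR)$
  and $x\mapsto\xi(x)\in\LL_1(\RR^d)$ that are continuous on
  $U\cup\{x_0\}$ and analytic on $U$, with $\zeta(x)>0$ for all
  $x\in U\cup\{x_0\}$. Put
  \[
    \frac{d\QQ(x)}{d\PP}:=\frac{\zeta(x)}{\EE[\zeta(x)]},\qquad
    S_t(x):=\EE^{\QQ(x)}\Bigl[\frac{\xi(x)}{\zeta(x)}\Bigm|\FF_t\Bigr],
  \]
  and assume that $S(x_0)$ has the MRP. Then the set $I$ of those
  $x\in U$ for which $S(x)$ fails to have the MRP is Lebesgue-null.
  For $l=1$ it is at most countable.
\end{Theorem}

We prepare the proof with three lemmas. The first contains the key
estimate. In its statement, the projection $p$ discards the part of an
integrand that does not affect the integral.

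\begin{Lemma}
  \label{lem:weak}
  Let $X$ be a uniformly integrable $d$-dimensional martingale. There
  are a finite measure $\mu$ on the predictable $\sigma$-algebra,
  vanishing on evanescent sets, and a predictable process $p$ of
  orthogonal projections in $\RR^d$ with the following properties.
  \begin{enumerate}
  \item[\textup{(a)}] A predictable process $h$ is $X$-integrable with
    $h\cdot X=0$ if and only if $ph=0$, $\mu$-a.e.
  \item[\textup{(b)}] If $M=M_0+h\cdot X$ is a real uniformly
    integrable martingale, then
    \[
      \mu\bigl[\abs{M_-}+\abs{ph}>\lambda\bigr]
      \le\frac8\lambda\norm{M_\infty}_1,\qquad\lambda>0.
    \]
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Put $A:=\sum_i[X^i]$ and $w:=1/(1+A_\infty)$. By
  Lemma~\ref{lem:burk} in the appendix, $w>0$. On predictable sets $B$
  define the finite signed measures
  \[
    \nu^{ij}[B]:=\EE\Bigl[w\int_0^\infty1_B\,d[X^i,X^j]\Bigr],\qquad
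    \nu:=\sum_i\nu^{ii}.
  \]
  Since $\abs{d[X^i,X^j]}\le dA$, the densities
  $c^{ij}:=d\nu^{ij}/d\nu$ exist, and
  \begin{equation}
    \label{eq:iso}
    \int g^*cg\,d\nu=\EE\bigl[w\,[g\cdot X]_\infty\bigr]
  \end{equation}
  for every bounded predictable $g$. Taking $g=v1_B$ with rational
  vectors $v$, we see that the matrix $c$ can be chosen symmetric,
  nonnegative definite, and of trace $1$ everywhere. Let $p$ be the
  orthogonal projection onto its range and $\delta\in(0,1]$ be its
  smallest positive eigenvalue. Both are Borel functions of $c$ and
  hence predictable. Define
  \[
    d\mu:=\delta\,d\nu.
  \]

  (a) Put $g:=h/(1+\abs h)$. By associativity, $h$ is $X$-integrable
  with $h\cdot X=0$ exactly when the local martingale $g\cdot X$
  vanishes. By~\eqref{eq:iso} this means that $g^*cg=0$, $\nu$-a.e.,
  that is, $ph=0$, $\mu$-a.e.

  (b) By scaling and by~(a) we may take $\lambda=2$ and $h=ph$. Let
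  $g:=h/\abs h$ on $B:=\{\abs h>1\}$ and $g:=0$ elsewhere. On $B$ this
  is a unit vector in the range of $c$, so $g^*cg\ge\delta1_B$.
  Moreover, $[g\cdot X]\le A$ because $\abs g\le1$, and
  $[g\cdot X]\le[M]$ because $g$ is $h$ times a scalar in $[0,1]$.
  Thus \eqref{eq:iso} and Lemma~\ref{lem:burk} give
  \[
    \mu[\abs h>1]\le\EE\bigl[w\,[g\cdot X]_\infty\bigr]
    \le\EE\bigl[[M]_\infty\wedge1\bigr]\le3\norm{M_\infty}_1.
  \]
  Also, by $wA_\infty\le1$ and Doob's inequality,
  \[
    \mu[\abs{M_-}>1]\le\PP\bigl[\sup\nolimits_t\abs{M_t}>1\bigr]
    \le\norm{M_\infty}_1.
  \]
  Adding the two bounds proves~(b).
\end{proof}

For the next two lemmas, fix a uniformly integrable $d$-dimensional
martingale $X$ with the MRP, together with $\mu$ and $p$. Given
$\eta\in\LL_1(\RR)$, write $M_t:=\EE[\eta|\FF_t]$ as $M=M_0+h\cdot X$
and define the predictable $\RR^{1+d}$-valued process
\[
  T\eta:=\begin{pmatrix}M_-\\ ph\end{pmatrix}.
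\]
By Lemma~\ref{lem:weak}, the map $T$ is well defined and linear up to
$\mu$-null sets, and
\begin{equation}
  \label{eq:weak}
  \mu[\abs{T\eta}>\lambda]\le\frac8\lambda\norm\eta_1,
  \qquad\lambda>0.
\end{equation}
In particular, $T$ turns convergence in $\LL_1$ into convergence in
measure $\mu$. For $\zeta\in\LL_1(\RR)$ and $\xi\in\LL_1(\RR^d)$ we
form the square matrix of order $1+d$
\[
  J(\zeta,\xi):=\bigl(T\zeta,\,T\xi^1,\dots,T\xi^d\bigr)
  +\begin{pmatrix}0&0\\0&\Id-p\end{pmatrix}.
\]
The second term is chosen so that
\begin{equation}
  \label{eq:one}
  \det J(1,X_\infty)
  =\det\begin{pmatrix}1&X_-^*\\0&\Id\end{pmatrix}=1.
\end{equation}

\begin{Lemma}
  \label{lem:det}
  Suppose that $\zeta>0$ and that $\det J(\zeta,\xi)\ne0$, $\mu$-a.e.
  Let $\QQ$ have density $\zeta/\EE[\zeta]$. Then the $\QQ$-martingale
  $S_t:=\EE^{\QQ}[\xi/\zeta|\FF_t]$ has the MRP.
\end{Lemma}

\begin{proof}
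  Let $V$ be the $\RR^{1+d}$-valued $\PP$-martingale closed by
  $(\zeta,\xi)$ and let $Y$ be its first coordinate. As $Y$ and $Y_-$
  are strictly positive, $Z:=1/Y$ is a semimartingale. By Bayes' rule,
  $ZV=(1,S)$. Write $V=V_0+H\cdot X$ with $H=pH$, so that
  \[
    J:=J(\zeta,\xi)=\begin{pmatrix}V_-^*\\H\end{pmatrix}
    +\begin{pmatrix}0&0\\0&\Id-p\end{pmatrix}.
  \]

  Let $N$ be a $\QQ$-local martingale. Then $K:=YN$ is a $\PP$-local
  martingale, so $K=K_0+h\cdot X$ for some $h$. Define the predictable
  process
  \[
    \theta:=J^{-1}\begin{pmatrix}K_-\\h\end{pmatrix}
    \ \text{ on }\{\det J\ne0\},\qquad
    \theta:=\begin{pmatrix}N_-\\0\end{pmatrix}\ \text{ elsewhere}.
  \]
  Then $V_-^*\theta=K_-$ everywhere and $p(H\theta-h)=0$, $\mu$-a.e.
  By Lemma~\ref{lem:weak}(a) and associativity, $\theta$ is
  $V$-integrable and $\theta\cdot V=K-K_0$. Consequently, $\theta$ is
  integrable with respect to each term on the right of
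  \[
    d(ZV)=Z_-\,dV+V_-\,dZ+d[V,Z],
  \]
  and
  \[
    \theta^*d(ZV)=Z_-\,dK+K_-\,dZ+d[K,Z]=d(ZK)=dN.
  \]
  Since $ZV=(1,S)$, this says that $N=N_0+\gamma\cdot S$, where
  $\gamma$ consists of the last $d$ coordinates of $\theta$.
\end{proof}

\begin{Lemma}
  \label{lem:version}
  Let $\eta:U\to\LL_1(\RR)$ be analytic. There are predictable
  processes $F(x)$, $x\in U$, such that $F(x)=T\eta(x)$, $\mu$-a.e.,
  for each $x$, and $x\mapsto F_t(x)(\omega)$ is analytic on $U$ for
  each $(t,\omega)$.
\end{Lemma}

\begin{proof}
  Take a cube $C$ as in~\eqref{eq:series}. By~\eqref{eq:weak},
  \[
    \sum_\alpha\mu\bigl[\abs{T\eta_\alpha}>r^{-\abs\alpha}\bigr]
    \le8\sum_\alpha r^{\abs\alpha}\norm{\eta_\alpha}_1<\infty.
  \]
  By the Borel--Cantelli lemma, off a $\mu$-null set we have
  $\abs{T\eta_\alpha}\le r^{-\abs\alpha}$ for all but finitely many
  $\alpha$. There the series
  \[
    F_C(x):=\sum_\alpha(T\eta_\alpha)(x-y)^\alpha
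  \]
  converges to an analytic function on $C$. For fixed $x\in C$ its
  partial sums also converge in measure to $T\eta(x)$, so
  $F_C(x)=T\eta(x)$, $\mu$-a.e.

  Cover $U$ by countably many such cubes. Off a single predictable
  $\mu$-null set, all the functions $F_C$ are analytic and any two of
  them agree at the rational points of their common domain, hence on
  all of it. They define $F$ off this set; on it, put $F:=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:field}]
  Division by $\zeta(x_0)$ is a bounded linear map from $\LL_1(\PP)$
  to $\LL_1(\QQ(x_0))$. So we may replace $\PP$ by $\QQ(x_0)$ and
  divide $\zeta(x)$ and $\xi(x)$ by $\zeta(x_0)$; this preserves the
  hypotheses and changes neither $\QQ(x)$ nor $S(x)$. Now
  $\zeta(x_0)=1$, and $X:=S(x_0)$ is a uniformly integrable
  $\PP$-martingale with the MRP and with $X_\infty=\xi(x_0)$. We apply
  the lemmas to this $X$.

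  By Lemma~\ref{lem:version}, the processes
  \[
    f(x):=\det J(\zeta(x),\xi(x)),\qquad x\in U,
  \]
  can be chosen analytic in $x$ for each $(t,\omega)$. Being
  continuous in $x$ and predictable in $(t,\omega)$, the function $f$
  is jointly measurable. With
  $D(x):=\{(t,\omega):f_t(x)(\omega)=0\}$, Lemma~\ref{lem:det} gives
  \begin{equation}
    \label{eq:I}
    I\subset\{x\in U:\mu[D(x)]>0\}.
  \end{equation}

  The set $D:=\bigcap_{x\in U}D(x)$ is predictable, since rational $x$
  suffice in the intersection. As $x\to x_0$ in $U$,
  \eqref{eq:weak} and~\eqref{eq:one} show that $f(x)\to1$ in the
  finite measure $\mu$. Hence $\mu[D]\le\mu[D(x)]\to0$, and
  $\mu[D]=0$.

  For $(t,\omega)\notin D$, the function $x\mapsto f_t(x)(\omega)$ is
  analytic and not identically zero on the connected open set $U$. The
  zero set of such a function is Lebesgue-null; see~\cite{Mit}. By
  Fubini's theorem, $\mu[D(x)]=0$ for almost every $x$, so $I$ is
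  Lebesgue-null by~\eqref{eq:I}.

  Finally, let $l=1$. If $I$ were uncountable, \eqref{eq:I} would give
  $\epsilon>0$ and distinct points $x_1,x_2,\dots$ in a compact subset
  of $U$ with $\mu[D(x_n)]\ge\epsilon$. As $\mu$ is finite, we would
  have $\mu[\limsup_nD(x_n)]\ge\epsilon$. But an analytic function on
  the interval $U$ whose zeros accumulate in $U$ vanishes identically.
  Thus $\limsup_nD(x_n)\subset D$, which contradicts $\mu[D]=0$.
\end{proof}

\appendix

\section{Burkholder's inequality for the quadratic variation}

The following estimate and its proof are the continuous-time form of
Burkholder's weak-type bound for the square function~\cite{B66,B73}.

\begin{Lemma}
  \label{lem:burk}
  Every real uniformly integrable martingale $M$ satisfies
  \[
    \EE\bigl[[M]_\infty\wedge1\bigr]\le3\norm{M_\infty}_1.
  \]
  In particular, $[M]_\infty<\infty$ a.s.
\end{Lemma}

\begin{proof}
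  We may assume that $\norm{M_\infty}_1\le1$, so that $\abs{M_0}\le1$.
  Let $\tau:=\inf\{t:\abs{M_t}>1\}$, and let $\rho_n\uparrow\infty$ be
  bounded stopping times that localize the local martingale
  $L:=M_-\cdot M$. At $\sigma:=\tau\wedge\rho_n$ we have
  $\abs{M_{\sigma-}}\le1$, and therefore
  \[
    [M]_{\sigma-}=M_\sigma^2-M_0^2-2L_\sigma-(M_\sigma-M_{\sigma-})^2
    \le2\abs{M_\sigma}-2L_\sigma.
  \]
  Taking expectations and letting $n\to\infty$, we get
  $\EE\bigl[[M]_\infty1_{\{\tau=\infty\}}\bigr]\le2\norm{M_\infty}_1$.
  Together with Doob's inequality
  $\PP[\tau<\infty]\le\norm{M_\infty}_1$, this proves the estimate.
  Applied to $\epsilon M$, it gives
  $\PP\bigl[[M]_\infty=\infty\bigr]\le3\epsilon\norm{M_\infty}_1$ for
  every $\epsilon>0$.
\end{proof}

\end{document}
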